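\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\def\CT{{\mathcal{T}}}
\def\add{\operatorname{add}\nolimits}
\def\adj{\operatorname{adj}\nolimits}
\def\End{\operatorname{End}\nolimits}
\def\Hom{\operatorname{Hom}\nolimits}
\def\im{\operatorname{im}\nolimits}
\def\mMod{\operatorname{\!-mod}\nolimits}
\def\mMOD{\operatorname{\!-Mod}\nolimits}
\def\mstab{\operatorname{\!-stab}\nolimits}
\def\repdim{\operatorname{repdim}\nolimits}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Dimensions of exterior algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Rouquier's Theorem: for the exterior algebra on
$n$ generators over any field, the representation dimension is $n+1$, the
stable category has dimension $n-1$ and the bounded derived category has
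dimension $n$. The three lower bounds come from one explicit family of
modules and from the degree of one determinant.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
For some thirty years after Auslander defined the representation dimension
\cite{Au}, no algebra was known for which it exceeds $3$. The first examples
are due to Rouquier. He attached a dimension to every triangulated category
and obtained, for the exterior algebra $\Lambda$ on $n\ge 1$ generators over
a field $k$, the equalities
$$\repdim\Lambda=n+1,\qquad \dim\Lambda\mstab=n-1,\qquad
\dim D^b(\Lambda\mMod)=n$$
(\cite[Theorem 8.12]{Ro1}, cf also \cite{Ro2}). The purpose of this note is
to prove all three by linear algebra and long exact sequences. The upper
bounds are classical, and the difficulty lies in the lower bounds.

\medskip
Rouquier's argument goes through Koszul duality, sheaves on projective space
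and the derived category of differential modules over the local ring of a
general point. Iyama asked for a direct proof \cite[\S 4.6]{Iy}. Krause and
Kussin simplified the method by changing the algebras \cite{KrKu}.
Two other approaches are now available.
\begin{itemize}
\item
Oppermann \cite{Op1,Op2} and Bergh--Oppermann \cite{BeOp} use a general
member of a family of modules. The argument of \cite{BeOp} is elementary and
gives the bound for the stable category, hence for the representation
dimension. It picks a general linear form, so that finite fields need a
further step, and it gives only $n-1$ for the derived category.
\item
Bergh \cite{Be} and Bergh--Iyengar--Krause--Oppermann \cite{BeIyKrOp} use
Koszul objects. They need a ring of central cohomology operators over which
$\operatorname{Ext}$-groups are finitely generated, and they also obtain
$n-1$. With the same input, a Theorem of Letz on regular sequences
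\cite[Theorem 2.6]{Le} yields the bound $n$ for the derived category.
\end{itemize}

\medskip
Our proof starts by viewing the differential of a complex of
$\Lambda$-modules as an extra exterior variable $x_0$. The derived category
on $n$ generators and the stable category on $n+1$ generators can then be
treated by the same computation. Given a candidate generator $G$, let $f$ be
a non-zero minor of maximal size of the matrix of
$x_0+t_1x_1+\cdots+t_nx_n$ on $G$, where the $t_i$ are indeterminates. We
write down modules $X_1,X_2,\ldots$, independent of $G$, such that
$$X_m\in\langle G\rangle_n\quad\Longrightarrow\quad
f^n\in (t_1^m,\ldots,t_n^m).$$
The conclusion fails as soon as $m>n\deg f$, and the lower bounds follow.
The proof involves no equivalence of categories, no cohomology operators,
no noetherian argument, no general point and no field extension.

Several ingredients are borrowed. The operator $\sum t_ix_i$ is that of
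Bernstein, Gelfand and Gelfand \cite{BeGeGe}. The induction in Lemma
\ref{ghost} is the ghost lemma (\cite{Kel}, \cite{Ch},
\cite[Lemma 4.11]{Ro1}). Detecting a composite of connecting maps by their
surjectivity on a Koszul object is the method of \cite[\S\S 3--4]{BeIyKrOp}.
The closest earlier argument is that of Letz \cite[Lemma 2.3]{Le}, who turns
a connecting map into a ghost by multiplying it by an element that kills
torsion (cf \cite{Ol} and \cite{Mi} for related bounds for schemes and
commutative rings). There, the multipliers and the test object are found
step by step from finite generation. The contribution of this note is that
a single minor serves for all steps and all exponents, and that a single
family of modules serves for both categories.

\medskip
The paper is organized as follows. In \S\ref{seclower}, we define the
functors used to test generation and we prove the lower bound (Proposition
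\ref{lower}). In \S\ref{secappl}, we reproduce the known arguments for the
upper bounds and we conclude (Theorem \ref{main}).

\section{Notations and terminology}
Let $k$ be a field. We write $\otimes$ for $\otimes_k$. Given a ring $B$, we
write $B\mMOD$ for the category of left $B$-modules and $B\mMod$ for the
finitely generated ones. The direct summands of finite direct sums of copies
of a module $M$ form the category $\add(M)$.

\smallskip
Let $G$ be an object of a triangulated category $\CT$. The objects of
$\langle G\rangle$ are the direct summands of finite direct sums of shifts
of $G$. Put $\langle G\rangle_0=0$. For $r\ge 1$, the objects of
$\langle G\rangle_r$ are the direct summands of those $M$ that fit in a
distinguished triangle $M'\to M\to M''\rightsquigarrow$ with
$M'\in\langle G\rangle_{r-1}$ and $M''\in\langle G\rangle$. By the
octahedral axiom, exchanging the conditions on $M'$ and $M''$ gives the same
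categories \cite[\S 2.2]{BoVdB}. The {\em dimension} $\dim\CT$ is the least
$d\ge 0$ such that $\CT=\langle G\rangle_{d+1}$ for some $G$.

\smallskip
Let $B$ be a finite dimensional $k$-algebra. The category $D^b(B\mMod)$ is
obtained from the category of bounded complexes in $B\mMod$ by inverting
quasi-isomorphisms. When $B$ is self-injective, $B\mstab$ is obtained from
$B\mMod$ by killing the maps that factor through a projective module. In
both categories, the distinguished triangles are, up to isomorphism, those
induced by short exact sequences \cite{GeMa,Ha}.

\smallskip
The exterior algebra $\Lambda(x_1,\ldots,x_n)$ is defined by the relations
$x_i^2=0$ and $x_ix_j=-x_jx_i$. It is local and self-injective. Its radical
$J$ satisfies $J^{n+1}=0$ and its socle is the line $J^n$. The
{\em contraction} $\partial_i$ is the $k$-linear endomorphism given by
$\partial_i(w)=0$ and $\partial_i(x_iw)=w$, for $w$ a monomial not involving
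$x_i$. Writing $x_j$ for left multiplication by $x_j$, we have
\begin{equation}
\label{contraction}
\partial_ix_i+x_i\partial_i=1\quad\text{and}\quad
\partial_ix_j+x_j\partial_i=0\ \text{ for }j\not=i.
\end{equation}

\section{Lower bounds}
\label{seclower}
Fix $n\ge 1$ and put
$$\Lambda=\Lambda(x_1,\ldots,x_n),\qquad A=\Lambda(x_0,x_1,\ldots,x_n),\qquad
S=k[t_1,\ldots,t_n].$$
Throughout this section, $\CT$ is either $A\mstab$ or $D^b(\Lambda\mMod)$.

\subsection{Homology functors}
\subsubsection{}
The element
$$D=x_0+t_1x_1+\cdots+t_nx_n\in A\otimes S$$
has square zero. Let $m\ge 1$. For $0\le i\le n$, put
$S_i=S/(t_1^m,\ldots,t_i^m)$, so that $S_0=S$. Given $M\in A\mMod$, we denote
by $H_i(M)$ the homology $\ker D/\im D$ of $D$ acting on $M\otimes S_i$.
This defines an additive functor $H_i:A\mMod\to S\mMOD$. An exact sequence
$0\to M'\to M\to M''\to 0$ gives a periodic long exact sequence
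\begin{equation}
\label{les}
\cdots\to H_i(M')\to H_i(M)\to H_i(M'')\to H_i(M')\to\cdots
\end{equation}

For $1\le i\le n$, the exact sequence
$0\to S_{i-1}\xrightarrow{t_i^m}S_{i-1}\to S_i\to 0$ gives a long exact
sequence as well. Its connecting map is a morphism of functors
$\delta_i:H_i\to H_{i-1}$, and
\begin{equation}
\label{image}
\im\delta_i(M)=\{\alpha\in H_{i-1}(M)\mid t_i^m\alpha=0\}.
\end{equation}

\subsubsection{}
\label{complexes}
We view a bounded complex $(C,d)$ in $\Lambda\mMod$ as the $A$-module
$\bigoplus_pC^p$, where $x_0$ acts by $d$ and $x_j$ acts on $C^p$ by
$(-1)^px_j$ for $j\ge 1$. This is an exact functor. So, every object $M$ of
$\CT$ has an underlying $A$-module, and $H_i(M)$ and $\dim_kM$ are defined.

\begin{lemma}
\label{descent}
The $H_i$ induce functors $\CT\to S\mMOD$ and the $\delta_i$ induce
morphisms between them. A distinguished triangle
$M'\to M\to M''\rightsquigarrow$ gives an exact sequence
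$H_i(M')\to H_i(M)\to H_i(M'')$, and the $S$-modules $H_i(M[1])$ and
$H_i(M)$ are isomorphic.
\end{lemma}

\begin{proof}
On $A\otimes S_i$, we have $\partial_0D+D\partial_0=1$ by
(\ref{contraction}). So $H_i(A)=0$, and $H_i$ factors through $A\mstab$.

Let $C$ be a bounded acyclic complex. Let $z\in C\otimes S_i$ be a non-zero
$D$-cycle, with component of highest degree $z_p\in C^p\otimes S_i$. Since
$D-d$ preserves degrees, we have $dz_p=0$. So, $z_p=dw$ with $w$ of degree
$p-1$, and the cycle $z-Dw$ lives in degrees $<p$. As $C$ is bounded,
repeating this shows that $H_i(C)=0$.

Let now $C\to C'$ be a quasi-isomorphism of bounded complexes. Embed $C$ in
the cone $I$ of its identity. Both $I$ and the cokernel of the injection
$C\to C'\oplus I$ are acyclic, so $H_i(C)\to H_i(C')$ is an isomorphism by
(\ref{les}). Hence $H_i$ factors through $D^b(\Lambda\mMod)$.

In both cases, the $\delta_i$ remain natural and the exactness comes from
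(\ref{les}). Finally, there is an exact sequence $0\to M\to I\to M[1]\to 0$
with $I$ a free $A$-module or an acyclic complex, and (\ref{les}) gives
$H_i(M[1])\simeq H_i(M)$.
\end{proof}

\subsection{Generation and minors}
Let $G\in\CT$. In a $k$-basis of $G$, the action of $D$ on $G\otimes S$ is
given by a matrix whose entries are polynomials of degree $\le 1$. Let
$\rho$ be its rank over the field of fractions $K$ of $S$. Choose a
$\rho\times\rho$ submatrix $U$ with non-zero determinant and put $f=\det U$
(with $f=1$ if $\rho=0$). Since $D^2=0$, we have
\begin{equation}
\label{degree}
\deg f\le\rho\le\tfrac12\dim_kG.
\end{equation}

The following Lemma is the key point.

\begin{lemma}
\label{minor}
For $1\le i\le n$, the morphism $f\delta_i$ vanishes on $\langle G\rangle$.
\end{lemma}

\begin{proof}
Write $U=\pi D\iota$, where $\iota:S^\rho\to G\otimes S$ and
$\pi:G\otimes S\to S^\rho$ are a coordinate inclusion and a coordinate
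projection. Put $h=\iota\adj(U)\pi$, where $\adj(U)$ is the adjugate matrix.
Then $DhD\iota=D\iota\adj(U)U=fD\iota$. Over $K$, the maps $D\iota$ and $D$
have the same image, because both have rank $\rho$. Hence
$$DhD=fD.$$
This is an identity of matrices over $S$, so it holds on $G\otimes S_{i-1}$.

Let $z\in G\otimes S_{i-1}$ be a cycle whose class is killed by $t_i^m$, say
$t_i^mz=Dw$. Then
$$t_i^m(fz-Dhz)=fDw-DhDw=0.$$
Since $t_i$ acts injectively on $G\otimes S_{i-1}$, we get $fz=Dhz$.

We have shown that every element of $H_{i-1}(G)$ killed by $t_i^m$ is killed
by $f$. This property passes from $G$ to its shifts (Lemma \ref{descent}),
then to finite direct sums and to direct summands. We conclude by
(\ref{image}).
\end{proof}

\begin{lemma}
\label{ghost}
For $1\le r\le n$, the morphism $f^r\delta_1\cdots\delta_r:H_r\to H_0$
vanishes on $\langle G\rangle_r$.
\end{lemma}

\begin{proof}
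The case $r=1$ is given by Lemma \ref{minor}. Let $r>1$. Vanishing passes to
direct summands, so we need only consider an object $M$ in a distinguished
triangle $M'\to M\to M''\rightsquigarrow$ with
$M'\in\langle G\rangle_{r-1}$ and $M''\in\langle G\rangle$. Let
$\alpha\in H_r(M)$. By Lemma \ref{minor}, the image of $f\delta_r\alpha$ in
$H_{r-1}(M'')$ is zero. So, $f\delta_r\alpha$ comes from $H_{r-1}(M')$, and
it is killed by $f^{r-1}\delta_1\cdots\delta_{r-1}$ by induction.
\end{proof}

\subsection{A family of modules}
\subsubsection{}
Let $R=k[s_1,\ldots,s_n]/(s_1^m,\ldots,s_n^m)$. We define an $A$-module
$$X_m=\Lambda\otimes R,$$
where $x_1,\ldots,x_n$ act by left multiplication and $x_0$ acts by left
multiplication by $-(s_1x_1+\cdots+s_nx_n)$.

This module underlies a bounded complex of $\Lambda$-modules, as in
\S\ref{complexes}. The term of degree $p$ is $\Lambda\otimes R_p$, where
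$R_p$ is spanned by the monomials of degree $p$, with $x_j$ acting by
$(-1)^px_j$. The differential is $x_0$. So, $X_m$ is an object of $\CT$ in
both cases.

\begin{lemma}
\label{test}
The maps $\delta_i(X_m)$ are surjective for $1\le i\le n$, and the
$S$-module $S_n$ is a direct summand of $H_0(X_m)$.
\end{lemma}

\begin{proof}
On $X_m\otimes S_{i-1}=\Lambda\otimes R\otimes S_{i-1}$, the operator $D$ is
the Koszul differential $\sum_{j=1}^n(t_j-s_j)x_j$. It commutes with $s_i$,
and $\partial_iD+D\partial_i=t_i-s_i$ by (\ref{contraction}). So, $t_i$ and
$s_i$ act in the same way on $H_{i-1}(X_m)$. It follows that $t_i^m$ acts by
$0$, and $\delta_i(X_m)$ is surjective by (\ref{image}).

The differential $D$ on $\Lambda\otimes R\otimes S$ raises the exterior
degree by one, so $H_0(X_m)$ is graded by that degree. Its component of
degree $n$ is
$$(R\otimes S)/(t_1-s_1,\ldots,t_n-s_n)\simeq S_n.\qedhere$$
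\end{proof}

\subsubsection{}
We can now bound the two dimensions at once.

\begin{prop}
\label{lower}
Let $G\in\CT$. If $2m>n\dim_kG$, then $X_m\not\in\langle G\rangle_n$.

In particular, $\dim A\mstab\ge n$ and $\dim D^b(\Lambda\mMod)\ge n$.
\end{prop}

\begin{proof}
Assume $X_m\in\langle G\rangle_n$. The map
$\delta_1\cdots\delta_n:H_n(X_m)\to H_0(X_m)$ is surjective (Lemma
\ref{test}) and killed by $f^n$ (Lemma \ref{ghost}). So, $f^n$ kills
$H_0(X_m)$, hence also its summand $S_n$. This means that
$f^n\in(t_1^m,\ldots,t_n^m)$. But $f^n$ is a non-zero polynomial of degree
$<m$ by (\ref{degree}), a contradiction.
\end{proof}

\begin{rem}
The modules $X_m$ are given by matrices with entries $0,\pm1$ that do not
depend on $k$, and one of them serves for all $G$ of a given dimension.
For $n=1$, the condition on $m$ is optimal, since $\dim_kX_m=2m$.
\end{rem}

\section{Application to the representation dimension}
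\label{secappl}
\subsection{Upper bounds}
\subsubsection{}
\label{defrep}
Let $B$ be a finite dimensional $k$-algebra which is not semi-simple. All
modules are now finitely generated. A module $M$ is a
{\em generator-cogenerator} if $\add(M)$ contains the projective and the
injective modules. The {\em representation dimension} $\repdim B$ is the
least global dimension of $\End_B(M)$ for such an $M$.

An {\em $M$-resolution of length $\le d$} of a module $L$ is an exact sequence
$$0\to M_d\to\cdots\to M_0\to L\to 0$$
with $M_j\in\add(M)$ that stays exact under $\Hom_B(M,-)$. We use the
standard reformulation of the definition (\cite[\S III.3]{Au},
\cite[Lemma 2.1]{ErHoIySc}): the integer $\repdim B-2$ is the least $d\ge 0$
for which there is a generator-cogenerator $M$ such that every module has an
$M$-resolution of length $\le d$.

\subsubsection{}
Let $\Lambda=\Lambda(x_1,\ldots,x_n)$ with $n\ge 1$, and let $J$ be its
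radical. The next Lemma is a case of results of Rouquier
\cite[\S\S 7.3 and 8.1]{Ro1} and the one after it is a case of a result of
Auslander \cite[\S III.5]{Au}. We include proofs for completeness.

\begin{lemma}
\label{upperdim}
We have $\dim D^b(\Lambda\mMod)\le n$ and
$\dim\Lambda\mstab\le\repdim\Lambda-2$.
\end{lemma}

\begin{proof}
A bounded complex $C$ is filtered by
$C\supset JC\supset\cdots\supset J^{n+1}C=0$. The $n+1$ subquotients are
complexes of vector spaces, so they lie in $\langle k\rangle$. Hence
$C\in\langle k\rangle_{n+1}$.

An exact sequence $0\to L'\to M_0\to L\to 0$ gives a distinguished triangle
$M_0\to L\to L'[1]\rightsquigarrow$ in $\Lambda\mstab$. By induction on $d$,
a module with an $M$-resolution of length $\le d$ lies in
$\langle M\rangle_{d+1}$.
\end{proof}

\begin{lemma}
\label{upperrep}
We have $\repdim\Lambda\le n+1$.
\end{lemma}

\begin{proof}
The module $M=\bigoplus_{j=1}^{n+1}\Lambda/J^j$ has $\Lambda$ as a summand,
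so it is a generator-cogenerator. Let $L$ be a module. An element $z\in L$
with $J^nz\not=0$ generates a free submodule, which is injective and splits
off. So, $L$ is the direct sum of a free module and of a module killed by
$J^n$. By \S\ref{defrep}, it is enough to show that if $J^lL=0$, where
$1\le l\le n$, then $L$ has an $M$-resolution of length $\le l-1$.

If $l=1$, then $L\in\add(M)$. Assume $l>1$. Consider maps $u:P\to L$ such
that $\Hom_\Lambda(M,u)$ is surjective and $P$ is a finite direct sum of
modules $\Lambda/J^j$ with $j\le l$. Such maps exist, because every map
$M\to L$ factors through $M/J^lM$. They are surjective, because
$\Lambda\in\add(M)$. Choose one with $\dim_kP$ minimal.

Suppose there is $z\in\ker u$ with $J^{l-1}z\not=0$. Then the component of
$z$ in one of the summands $\Lambda/J^l$ of $P$ generates that summand.
Since $J^lz=0$, the projection of $\Lambda z$ to that summand is an
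isomorphism. So, $P=\Lambda z\oplus P'$, where $P'$ is the sum of the other
summands. As $u(z)=0$, the restriction of $u$ to $P'$ contradicts minimality.

Hence $J^{l-1}\ker u=0$. By induction, $\ker u$ has an $M$-resolution of
length $\le l-2$, which we splice with $0\to\ker u\to P\to L\to 0$.
\end{proof}

\subsection{Exterior algebras}

\begin{thm}[Rouquier]
\label{main}
Let $k$ be a field, let $n\ge 1$ and let $\Lambda$ be the exterior algebra
of $k^n$. Then
$$\dim\Lambda\mstab=\repdim\Lambda-2=n-1\quad\text{and}\quad
\dim D^b(\Lambda\mMod)=n.$$
\end{thm}

\begin{proof}
We have
$$n-1\le\dim\Lambda\mstab\le\repdim\Lambda-2\le n-1.$$
The first inequality is trivial for $n=1$. For $n>1$, it is Proposition
\ref{lower} with $n-1$ in place of $n$. The other two are given by Lemmas
\ref{upperdim} and \ref{upperrep}. Finally, Proposition \ref{lower} and Lemma
\ref{upperdim} give $n\le\dim D^b(\Lambda\mMod)\le n$.
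\end{proof}

\end{document}
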